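# Finiteness of Periodic $Y$-Systems of a Given Rank and the Rigidity of their Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $Y$-system of rank $r$ is a system of $r$ functional relations, with arbitrary integer shifts, that comes from a sequence of mutations in a cluster algebra. The periodic ones have been classified in ranks one and two, and in the bipartite case. We prove that in every rank there are only finitely many indecomposable periodic $Y$-systems up to reparametrization of time, and that a terminating algorithm finds all of them. The main step is a rigidity theorem: the shifts of a periodic $Y$-system cannot be deformed. We prove it by following the exponents, that is, the eigenvalues of the Jacobian matrix at the positive fixed point, along a deformation.

*Key words:* cluster algebras; $Y$-systems; periodicity; exponents

## 1 Introduction

The first $Y$-systems were found by Zamolodchikov [20], who attached one to each simply laced Dynkin diagram and predicted that its solutions repeat after finitely many steps. Cluster algebras have since explained this behavior for many families. These include Zamolodchikov's systems [4], the systems of pairs of Dynkin diagrams [10], those of quantum affine algebras [9], and the sine-Gordon systems [18].

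All of these have the form

$$
Y_i(u)Y_i(u-\ell_i)=\prod_{j=1}^r\ \prod_{0<p<\ell_i}Y_j(u-p)^{[n_{ij;p}]_+}\bigl(1+Y_j(u-p)\bigr)^{-n_{ij;p}},\qquad 1\le i\le r, \tag{1.1}
$$

where $n_{ij;p}\in\mathbb Z$ and $[n]_+=\max(n,0)$. We call $r$ the *rank* and the positive integers $\ell_i$ the *delays*. Nakanishi [16] showed that every regular mutation loop gives such a system. Mizuno [14] determined which systems occur. Put $n^\pm_{ij;p}=[\pm n_{ij;p}]_+$ and

$$
A_\pm(z)_{ij}=\delta_{ij}\bigl(1+z^{\ell_i}\bigr)-\sum_p n^\pm_{ij;p}z^p. \tag{1.2}
$$

Then (1.1) comes from a quiver exactly when $A_+(z)A_-(z^{-1})^{\mathsf T}=A_-(z)A_+(z^{-1})^{\mathsf T}$. In this paper a $Y$-system is always assumed to satisfy this identity or its skew-symmetrizable version (Definition 2.1).

Most $Y$-systems are not periodic. The problem of classifying the periodic ones was raised in [16, Section 3], and it is discussed as an open problem in [15]. The following cases are known.

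- When every $\ell_i$ is $2$ and the quiver is bipartite, the classification is due to Fomin and Zelevinsky [5] for coefficients of one sign. The general case is due to Galashin and Pylyavskyy [7], using Stembridge's list [19]. Chin [1] extended it to skew-symmetrizable matrices.
- Rank one follows from the work of Fordy and Marsh [6]; see [14].
- In rank two, Mizuno [15] proved that there are six indecomposable skew-symmetric systems, up to elementary changes.

For $r\ge3$ it was not known, as far as we are aware, whether the list is finite. The difficulty is that the rank does not control the size of the quiver, which has $\sum_i\ell_i$ vertices. Already in rank one, the Gale–Robinson recurrences give infinite families of $Y$-systems with bounded coefficients.

The purpose of this paper is to show that the classification is a finite and decidable problem in every rank. Two systems are *equivalent* if they differ by a permutation of the indices and a change of time $u\mapsto\lambda u+s_i$ in each $Y_i$ (Section 2.1).

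**Theorem 1.1.** *For every $r\ge1$, there are only finitely many equivalence classes of indecomposable periodic $Y$-systems of rank $r$. Each class contains a system satisfying*

$$
\sum_{i,j,p}|n_{ij;p}|<2^{r+2},\qquad L:=\sum_i\ell_i<2^{2^{r+3}},
$$

*whose minimal period is less than $3^{L\cdot2^{r(r+1)/2}}$. In particular, there is an algorithm which, given $r$, lists all the classes.*

We give two consequences. A *mutation loop* of length $r$ on a quiver consists of mutations at vertices $m_1,\dots,m_r$, followed by a permutation $\nu$ that restores the quiver. It is *regular* if each $\nu$-orbit contains exactly one of $m_1,\dots,m_r$, counted with repetition. It is *periodic* if its cluster transformation has finite order.

**Corollary 1.2.** *For every $r$, only finitely many connected quivers have a periodic regular mutation loop of length $r$.*

In the thermodynamic Bethe ansatz the shifts are real numbers to begin with. Allowing this gives nothing new.

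**Corollary 1.3.** *An indecomposable periodic system with arbitrary real shifts is equivalent, by a real change of time, to one with integer shifts. In particular, its delays are commensurable.*

The heart of the proof is to exclude families. Multiply each nonconstant monomial in $A_\pm(z)$ by a power of a second variable $w$. If the identity between $A_+$ and $A_-$ survives, we call the result a *lift*. The *trivial* lifts are those that come from a change of time.

**Theorem 1.4.** *Every lift of an indecomposable periodic $Y$-system is trivial.*

Our tool is the notion of *exponents* introduced by Mizuno [13]. A periodic system has a positive fixed point, the Jacobian matrix there has finite order, and the exponents record its eigenvalues. In [13] the exponents of particular systems are compared with root systems. We use them in families.

A lift deforms the characteristic polynomial of the Jacobian matrix. We show that its roots remain roots of unity, so they cannot move. We then write this polynomial as a positive combination of $2^r$ determinants, each positive for $z,w>0$. Hence none of these determinants can move either, and together they determine the lift.

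**Remark 1.5.** We do not write down the lists for $r\ge3$, and our bounds are too large for a direct search. The plan of first bounding $A_\pm(1)$ and then restoring $z$ is the one carried out by hand for $r=2$ in [15]. Theorem 1.4 is what makes the second step finite in general.

Section 2 reviews $Y$-systems and introduces lifts. Section 3 studies the exponents of a lift. Section 4 proves Theorem 1.4, and Section 5 deduces the other results.

## 2 $Y$-systems and mutations

### 2.1 $Y$-data

Let $I=\{1,\dots,r\}$. For a matrix $F$ of rational functions in $z$, or in $z$ and $w$, let $F^\dagger$ be its transpose with the variables inverted. We write $\mathbf 1$ for the identity matrix.

**Definition 2.1** ([14]). A *$Y$-datum* of rank $r$ consists of positive integers $\ell_i$ and integers $n_{ij;p}$, with $n_{ij;p}=0$ unless $0<p<\ell_i$, subject to the following condition. There is a matrix $D=\operatorname{diag}(d_i)$ of positive integers such that $\check n_{ij;p}:=d_i^{-1}n_{ij;p}d_j\in\mathbb Z$ and the matrices (1.2) satisfy

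$$
A_+DA_-^\dagger=A_-DA_+^\dagger. \tag{2.1}
$$

Its *$Y$-system* is (1.1) with $\check n$ in place of $n$. Its *$T$-system* is

$$
T_i(u)T_i(u+\ell_i)=\prod_{j,p}T_j(u+p)^{n^+_{ji;p}}+\prod_{j,p}T_j(u+p)^{n^-_{ji;p}}. \tag{2.2}
$$

A positive solution of (2.2) is determined by the $L=\sum_i\ell_i$ values $T_i(p)$ with $0\le p<\ell_i$, and these are arbitrary. Let $\Phi\colon\mathbb R_{>0}^L\to\mathbb R_{>0}^L$ be the birational map that advances time by one. The following is a consequence of the synchronicity theorem of [17].

**Theorem 2.2** ([14, Theorem 5.4]). *Let $\Omega$ be a positive integer. Every solution of the $Y$-system, in every semifield, has period $\Omega$ if and only if $\Phi^\Omega=\mathrm{id}$.*

In this case we say that the datum is *periodic*. From now on we work with (2.2).

Let $E=\{(i,j,p)\mid n_{ij;p}\neq0\}$. Let $\Gamma$ be the directed graph on $I$ with an arrow $i\to j$ for each $(i,j,p)\in E$. The datum is *indecomposable* if $\Gamma$ is connected. If it is indecomposable and $E=\varnothing$, then $r=1$ and all our results are obvious. **We therefore assume $E\ne\varnothing$.**

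Two data are *equivalent* if, after a permutation of $I$, one is obtained from the other by

$$
\ell_i\mapsto\lambda\ell_i,\qquad (i,j,p)\mapsto(i,j,\lambda p+s_i-s_j), \tag{2.3}
$$

with the same coefficients, for some $\lambda\in\mathbb Q_{>0}$ and $s_i\in\mathbb Q$. This replaces $A_\pm(z)$ by $SA_\pm(z^\lambda)S^{-1}$ with $S=\operatorname{diag}(z^{s_i})$, so it preserves (2.1).

Equivalence also preserves periodicity. A solution of (2.2) with $u\in\mathbb Q$ is a collection of independent solutions on the cosets of $\mathbb Z$. The rule $T'_i(\lambda u+s_i)=T_i(u)$ is a bijection between such solutions for the two data.

### 2.2 Lifts

Let $\tau\in\mathbb Z^{I\sqcup E}$ be the vector with components $\tau_i=\ell_i$ and $\tau_{ij;p}=p$. For any $\sigma\in\mathbb Z^{I\sqcup E}$, put

$$
\hat A_\pm(z,w)_{ij}=\delta_{ij}\bigl(1+z^{\ell_i}w^{\sigma_i}\bigr)-\sum_pn^\pm_{ij;p}z^pw^{\sigma_{ij;p}}.
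$$

**Definition 2.3.** The vector $\sigma$ is a *lift* if $\hat A_+D\hat A_-^\dagger=\hat A_-D\hat A_+^\dagger$. A vector $\sigma\in\mathbb Q^{I\sqcup E}$ is *trivial* if, for some $\lambda,s_i\in\mathbb Q$, we have $\sigma_i=\lambda\ell_i$ and $\sigma_{ij;p}=\lambda p+s_i-s_j$.

The trivial vectors form a subspace of dimension at most $r$. The zero vector is a lift.

**Example 2.4.** For $0<a<b<\ell/2$, the polynomials

$$
A_+=1+z^\ell-z^a-z^{\ell-a},\qquad A_-=1+z^\ell-z^b-z^{\ell-b}
$$

form a $Y$-datum of rank one. Its $T$-system is a Gale–Robinson recurrence. The numbers $\ell,a,b$ can be varied independently, so there are nontrivial lifts.

The *lifted $T$-system* has unknowns $\hat T_i(u,t)$ with $u,t\in\mathbb Z$, and reads

$$
\hat T_i(u,t)\,\hat T_i(u+\ell_i,t+\sigma_i)=\sum_{\varepsilon=\pm}\ \prod_{j,p}\hat T_j(u+p,t+\sigma_{ji;p})^{n^\varepsilon_{ji;p}}. \tag{2.4}
$$

Its *generic solution* has indeterminates $\hat T_j(p,t)=X_{j,p,t}$, for $0\le p<\ell_j$, as initial values. Every positive solution is a specialization of the generic one.

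### 2.3 Realization by mutations

The next lemma is Mizuno's construction [14]. We include the verification in the form we need.

**Lemma 2.5.** *Let $\sigma$ be a lift and let $N\ge1$. The relations (2.4) with $t\in\mathbb Z/N$ are the exchange relations along a sequence of mutations in a skew-symmetrizable cluster algebra without coefficients. The initial cluster is $(\hat T_j(p,t))_{0\le p<\ell_j}$.*

*Proof.* An element $e=(i,u,t)$ of $I\times\mathbb Z\times\mathbb Z/N$ labels both a variable and a relation (2.4). We call $u$ its *time*, and put $d_e=d_i$ and $e'=(i,u+\ell_i,t+\sigma_i)$. Let $n(x,e)=n_{ji;p}$ if $x=(j,u+p,t+\sigma_{ji;p})$, and let $n(x,e)=0$ otherwise. Define

$$
a^\pm(x,e)=\delta_{x,e}+\delta_{x,e'}-[\pm n(x,e)]_+,
$$

$$
\omega_e(x,y)=\frac{d_e}{d_y}\bigl(a^-(x,e)a^+(y,e)-a^+(x,e)a^-(y,e)\bigr).
$$

The numbers $\omega_e(x,y)$ are integers. The identity defining a lift, read coefficientwise modulo $w^N=1$, says that $\sum_e\omega_e(x,y)=0$.

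Let $R_u=\{(j,v,t)\mid u\le v<u+\ell_j\}$. For $x,y\in R_u$, let $b^u_{xy}$ be the sum of $\omega_e(x,y)$ over all $e$ of time less than $u$. The matrix $(b^u_{xy}d_y)$ is skew-symmetric. The set $R_{u+1}$ is obtained from $R_u$ by replacing each $e$ of time $u$ by $e'$.

Let $e$ have time $u$. The only $f$ of time at least $u$ with $a^\pm(e,f)\ne0$ is $e$. The only $f$ of time at most $u$ with $a^\pm(e',f)\neq0$ is also $e$. Hence

$$
b^u_{xe}=-\omega_e(x,e)=-n(x,e),\qquad b^{u+1}_{xe'}=\omega_e(x,e')=n(x,e).
$$

In particular, $b^u$ vanishes between any two elements of time $u$. The mutations at these elements therefore commute, and their exchange relations are (2.4).

By skew-symmetrizability, $b^u_{ey}=d_en(y,e)/d_y$. Thus for $x,y\in R_u\cap R_{u+1}$ we get

$$
b^{u+1}_{xy}-b^u_{xy}=\sum_{e\text{ of time }u}\omega_e(x,y)=\sum_{e\text{ of time }u}\bigl([b^u_{xe}]_+[b^u_{ey}]_+-[-b^u_{xe}]_+[-b^u_{ey}]_+\bigr).
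$$

These formulas are the rule of matrix mutation. ∎

We use the Laurent phenomenon [3] and positivity [8, 11]. They state that, in a skew-symmetrizable cluster algebra, every cluster variable is a Laurent polynomial with nonnegative integer coefficients in every cluster.

**Corollary 2.6.** *Fix $u\ge0$. In the generic solution, $\hat T_i(u,t)$ is a Laurent polynomial with nonnegative integer coefficients. It involves only variables $X_{j,p,t'}$ with $|t'-t|$ bounded independently of $t$. For large $N$, reduction of $t'$ modulo $N$ identifies it with a cluster variable of Lemma 2.5.*

*Proof.* The bound on $|t'-t|$ follows from (2.4) by induction on $u-\ell_i$. The expressions are subtraction-free, so reduction modulo $N$ is defined and gives the solution in Lemma 2.5. For large $N$ it only renames the variables that occur. ∎

### 2.4 Irreducibility

Put $K=A_+^{-1}A_-$. Since $A_\pm(0)=\mathbf 1$, and by (2.1), we have

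$$
K=\mathbf 1+O(z),\qquad KD=DK^\dagger. \tag{2.5}
$$

**Lemma 2.7.** *For an indecomposable datum, $\Gamma$ is strongly connected, and $D$ is unique up to a scalar.*

*Proof.* Let $I=I_1\sqcup I_2$ with both parts nonempty, and write matrices in blocks.

We first show that $K$ is not block diagonal. Otherwise $A_-^{21}=A_+^{21}K^{11}$ with $K^{11}=\mathbf 1+O(z)$. If $A_+^{21}\neq0$, then $A_+^{21}$ and $A_-^{21}$ have the same nonzero term of lowest degree. This contradicts $n^+_{ij;p}n^-_{ij;p}=0$. So $A_\pm^{21}=0$, and likewise $A_\pm^{12}=0$, which contradicts indecomposability.

By (2.5), $K_{ij}\neq0$ if and only if $K_{ji}\ne0$, and in this case $d_i/d_j$ is determined. Hence $D$ is unique up to a scalar.

Finally, suppose that no arrow goes from $I_1$ to $I_2$. Then $A_\pm^{12}=0$, so $K^{12}=0$, and (2.5) gives $K^{21}=0$. We have just excluded this. ∎

Since $E\ne\varnothing$, it follows that every vertex of $\Gamma$ has an incoming arrow.

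## 3 Exponents of a lift

In this section the datum is indecomposable, $\Phi^\Omega=\mathrm{id}$, and $\sigma$ is a lift.

### 3.1 Periodicity

**Proposition 3.1.** *There is an integer $k$ such that the generic solution of (2.4) satisfies*

$$
\hat T_i(u+\Omega,t)=\hat T_i(u,t+k)\qquad\text{for all }i,u,t. \tag{3.1}
$$

*Proof.* The specialization $X_{j,p,t}\mapsto X_{j,p}$ turns the generic solution of (2.4) into that of (2.2). It therefore sends $\hat T_i(\Omega,0)$ to $X_{i,0}$. By Corollary 2.6, $\hat T_i(\Omega,0)$ has nonnegative integer coefficients, and their sum is $1$. So it is a Laurent monomial.

Suppose that some variable occurs in this monomial with exponent $-m<0$. Regard the monomial as a cluster variable of Lemma 2.5, for large $N$, and mutate the initial seed at that variable. In the new cluster, our cluster variable equals a Laurent monomial divided by the $m$-th power of the exchange binomial. Its value at $(1,\dots,1)$ is $2^{-m}$. This is impossible for a Laurent polynomial with integer coefficients.

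Thus all exponents are nonnegative, and the specialization shows that $\hat T_i(\Omega,0)=X_{i,0,k_i}$ for some $k_i\in\mathbb Z$. Translates of positive solutions are positive solutions. Hence $\hat T_i(u+\Omega,t)=\hat T_i(u,t+k_i)$ for all $u$ and $t$.

Now compare the relations (2.4) at $(i,\Omega,0)$ and at $(i,0,k_i)$. Their left sides agree. For each $(j,i,p)\in E$, the first right side contains the variable $X_{j,p,\sigma_{ji;p}+k_j}$, and the second contains $X_{j,p,\sigma_{ji;p}+k_i}$. Neither contains another variable with the same $(j,p)$. So $k_j=k_i$ along every arrow of $\Gamma$, and $\Gamma$ is connected. ∎

### 3.2 Positivity

The case $z=w=1$ of the next proposition is Mizuno's simultaneous positivity [14, Section 5]. It generalizes the strictly subadditive labelings of [7].

**Proposition 3.2.** *For all real $z,w>0$, there is a vector $v\in\mathbb R_{>0}^I$ such that all entries of $v^{\mathsf T}\hat A_+(z,w)$ and $v^{\mathsf T}\hat A_-(z,w)$ are positive.*

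*Proof.* Let $P\neq0$ be a Laurent polynomial. For each of the $L$ variables $X_{j,p,0}$, take the difference between the largest and the smallest exponent of that variable in $P$. Let $\operatorname{wd}(P)$ be the sum of these differences. Then $\operatorname{wd}(PQ)=\operatorname{wd}(P)+\operatorname{wd}(Q)$. If $P$ and $Q$ have nonnegative coefficients, then also $\operatorname{wd}(P+Q)\ge\max(\operatorname{wd}P,\operatorname{wd}Q)$.

Put $g_i(u,t)=\operatorname{wd}\hat T_i(u,t)$ for $0\le u<\Omega+\ell_i$, and $g_i(u,t)=0$ for other $u$. By Corollary 2.6, $g_i$ has finite support. It vanishes for $u<\ell_i$. By Proposition 3.1, it also vanishes for $u\ge\Omega$.

We claim that, for both signs and all $u,t$,

$$
g_i(u,t)+g_i(u+\ell_i,t+\sigma_i)\ \ge\ \sum_{j,p}n^\pm_{ji;p}\,g_j(u+p,t+\sigma_{ji;p}). \tag{3.2}
$$

For $0\le u<\Omega$, this follows by applying $\operatorname{wd}$ to (2.4). For $u<0$ and for $u\ge\Omega$, the right side is zero, because $0<p<\ell_j$.

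Choose $(j,i,p)\in E$, and take $u=0$ and $t=-\sigma_{ji;p}$. The right side of (3.2) is then zero. The variable $X_{j,p,0}$ occurs in exactly one of the two monomials in (2.4), so $g_i(\ell_i,t+\sigma_i)>0$. Thus $g_i\neq0$, and (3.2) is strict at this point for both signs.

Put $v_i=\sum_{u,t}g_i(u,t)z^{-u}w^{-t}>0$. Multiplying (3.2) by $z^{-u}w^{-t}$ and summing gives the assertion. ∎

For $S\subset I$, form the matrix whose $i$-th column is that of $\hat A_-$ if $i\in S$, and that of $\hat A_+$ if $i\notin S$. Let $\Delta_S(z,w)$ be its determinant.

**Corollary 3.3.** *We have $\Delta_S(z,w)>0$ for all $S\subset I$ and all $z,w>0$.*

*Proof.* The off-diagonal entries of the matrix are nonpositive. After multiplying the $j$-th row by $v_j$, all column sums are positive. The resulting matrix has positive diagonal and is strictly diagonally dominant by columns. So its determinant is positive. ∎

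### 3.3 Exponents

Put $c^\pm_{ji}=\sum_pn^\pm_{ji;p}$. Proposition 3.2 at $z=w=1$ gives a positive vector $v$ with

$$
\sum_jc^\pm_{ji}v_j<2v_i\qquad(i\in I). \tag{3.3}
$$

**Lemma 3.4.** *The $T$-system has a unique constant positive solution $T_i(u)=\eta_i$.*

*Proof.* In the coordinates $y_i=\log\eta_i$, the equation is $y=F(y)$, where

$$
F(y)_i=\tfrac12\log\Bigl(e^{\sum_jc^+_{ji}y_j}+e^{\sum_jc^-_{ji}y_j}\Bigr).
$$

By (3.3), $F$ is a contraction for the norm $\max_i|y_i|/v_i$. ∎

Let $J$ be the Jacobian matrix of $\Phi$ at the corresponding fixed point. Then $J^\Omega=\mathbf 1$. Following [13], we write the eigenvalues of $J$ as $e^{2\pi\sqrt{-1}\,m/\Omega}$ with $0\le m<\Omega$, and call the integers $m$ the *exponents*.

The constant $\eta$ also solves (2.4). Put $\kappa_i^\pm=\eta_i^{-2}\prod_j\eta_j^{c^\pm_{ji}}$, so that $\kappa^\pm_i>0$ and $\kappa_i^++\kappa_i^-=1$. Linearizing (2.4) at $\eta$ in logarithmic coordinates gives

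$$
\xi_i(u,t)+\xi_i(u+\ell_i,t+\sigma_i)=\sum_{j,p}\bigl(\kappa_i^+n^+_{ji;p}+\kappa_i^-n^-_{ji;p}\bigr)\,\xi_j(u+p,t+\sigma_{ji;p}). \tag{3.4}
$$

Define

$$
M(z,w)=\hat A_+\operatorname{diag}(\kappa_i^+)+\hat A_-\operatorname{diag}(\kappa_i^-),\qquad\chi(z,w)=\det M(z,w).
$$

In logarithmic coordinates, $J$ is the block companion matrix of $M(z,1)$. So $\chi(z,1)$ is the characteristic polynomial of $J$, and $\chi(z,w)$ is its deformation along the lift. Since the determinant is linear in each column,

$$
\chi(z,w)=\sum_{S\subset I}\ \Bigl(\prod_{i\in S}\kappa_i^-\prod_{i\notin S}\kappa_i^+\Bigr)\Delta_S(z,w). \tag{3.5}
$$

**Proposition 3.5.** *If $z,w\in\mathbb C^*$ and $\chi(z,w)=0$, then $z^\Omega=w^k$.*

*Proof.* A complex solution of (3.4) is determined by its initial values. It is obtained from them by applying the logarithmic differential of the generic solution at $\eta$. This makes sense because each $\hat T_i(u,t)$ involves only finitely many variables. Differentiating (3.1), we find that every solution satisfies $\xi_i(\Omega,0)=\xi_i(0,k)$.

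Choose a row vector $c\ne0$ with $cM(z,w)=0$. Then $\xi_j(u,t)=c_jz^uw^t$ solves (3.4). Hence $c_iz^\Omega=c_iw^k$ for all $i$. ∎

**Example 3.6.** The fifth datum in the rank two list of [15] is

$$
A_+=\begin{pmatrix}1+z^2&-z\\-z-z^2&1+z^3\end{pmatrix},\qquad A_-=\begin{pmatrix}1-z+z^2&0\\0&1+z^3\end{pmatrix}.
$$

Here $\eta_1=1+\sqrt2$ and $\eta_2^2=2+\sqrt2$, so $\kappa_1^+=2-\sqrt2$ and $\kappa_2^+=1/\sqrt2$. We obtain

$$
\chi(z,1)=(1+z)(1+z^2)(1-\sqrt2\,z+z^2).
$$

With $\Omega=8$, the exponents are $1,2,4,6,7$.

This example also shows that a single determinant of the form $\Delta_S$ does not detect a deformation. The matrix

$$
\begin{pmatrix}1+z^2w&-z\\-zw-z^2w^{-1}&1+z^3w^{-1}\end{pmatrix}
$$

deforms $A_+$ and changes the ratio of the delays. Yet its determinant is $1+z^5$ for all $w$.

## 4 Proof of Theorem 1.4

Let $\sigma$ be a lift of an indecomposable datum with $\Phi^\Omega=\mathrm{id}$, and let $k$ be as in Proposition 3.1.

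The substitution $(z,w)\mapsto(zw^k,w^\Omega)$ replaces $\sigma$ by the lift $\Omega\sigma+k\tau$. This lift is trivial if and only if $\sigma$ is trivial. After making this replacement, Proposition 3.5 becomes

$$
\chi(z,w)=0\ \Longrightarrow\ z^\Omega=1\qquad(z,w\in\mathbb C^*). \tag{4.1}
$$

**Lemma 4.1.** *Every $\Delta_S(z,w)$ is independent of $w$.*

*Proof.* For fixed $w\in\mathbb C^*$, $\chi(z,w)$ is a polynomial in $z$ of degree at most $L$, with constant term $1$. By (4.1), its roots are $\Omega$-th roots of unity. There are only finitely many such polynomials, and $\mathbb C^*$ is connected. So $\chi$ is independent of $w$.

Fix $z>0$. By Corollary 3.3, every term of (3.5) is positive for $w>0$. Their sum does not depend on $w$, so each term is bounded on $0<w<\infty$. A Laurent polynomial that is bounded on $(0,\infty)$ is constant. Since this holds for all $z>0$, the lemma follows. ∎

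Put $\hat K=\hat A_+^{-1}\hat A_-$. Since $\det\hat A_+=\Delta_\varnothing$ does not involve $w$, the entries of $\hat K$ lie in $\mathbb Q(z)[w^{\pm1}]$. As in (2.5), we have $\hat KD=D\hat K^\dagger$.

The principal minor of $\hat K$ indexed by $S$ equals $\Delta_S/\Delta_\varnothing$. Thus all principal minors of $\hat K$ are independent of $w$. The next argument is of a standard type in the study of matrices with equal principal minors; compare [2, 12].

**Lemma 4.2.** *There are integers $s_i$ such that $\hat K_{ij}(z,w)=w^{s_i-s_j}K_{ij}(z)$ for all $i,j$.*

*Proof.* The minors of sizes one and two show that $\hat K_{ii}$ and $\hat K_{ij}\hat K_{ji}$ lie in $\mathbb Q(z)$. Join $i\neq j$ by an edge if $\hat K_{ij}\ne0$. This is equivalent to $\hat K_{ji}\neq0$. For such a pair, both entries are units of $\mathbb Q(z)[w^{\pm1}]$. Hence $\hat K_{ij}=w^{m_{ij}}K_{ij}$, with $m_{ji}=-m_{ij}$.

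Consider a chordless cycle of length at least three. Let $m$ be the sum of the $m_{ij}$ around it, and expand the principal minor on its vertices. The permutations that contribute are involutions and the two full cycles. The involutions contribute terms independent of $w$. The full cycles contribute $\alpha w^m+\beta w^{-m}$, with nonzero $\alpha,\beta\in\mathbb Q(z)$. Therefore $m=0$.

Splitting a cycle along chords shows that the sum of the $m_{ij}$ around every cycle is zero. So $m_{ij}=s_i-s_j$ for some integers $s_i$. ∎

We now complete the proof. Conjugating $\hat A_\pm$ by $\operatorname{diag}(w^{-s_i})$ changes $\sigma$ by a trivial vector. We may therefore assume $\hat K=K$, and we will show that $\sigma=0$.

Put $H=K-\mathbf 1$. Its entries are power series in $z$ without constant term, and they do not involve $w$. The $(i,j)$-entry of the identity $\hat A_--\hat A_+=\hat A_+H$ is

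$$
\sum_pn_{ij;p}z^pw^{\sigma_{ij;p}}=\bigl(1+z^{\ell_i}w^{\sigma_i}\bigr)H_{ij}-\sum_{h,q}n^+_{ih;q}z^qw^{\sigma_{ih;q}}H_{hj}. \tag{4.2}
$$

Fix $i$, and use induction on $p<\ell_i$. The coefficient of $z^p$ on the right of (4.2) involves $w$ only through the $\sigma_{ih;q}$ with $q<p$. These vanish by induction. Hence $\sigma_{ij;p}=0$ for all $(i,j,p)\in E$.

Equation (4.2) now shows that $w^{\sigma_i}H_{ij}$ is independent of $w$ for every $j$. Thus $\sigma_i=0$, unless the $i$-th row of $H$ vanishes. If that row vanishes, then so does the $i$-th column, by (2.5). Then the $i$-th column of $A_--A_+=A_+H$ vanishes, so $i$ has no incoming arrow in $\Gamma$. This contradicts Lemma 2.7. Hence $\sigma=0$. ∎

## 5 Finiteness

In Sections 5.1–5.3 the datum is indecomposable and periodic.

### 5.1 The coefficients

**Lemma 5.1.** *After a permutation of $I$, we have $\sum_jc^\pm_{ji}\le2^i-1$ for every $i$. In particular,*

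$$
\sum_{i,j,p}|n_{ij;p}|\le2^{r+2}-4-2r. \tag{5.1}
$$

*Proof.* Take $v$ as in (3.3), and order $I$ so that $v_1\le\dots\le v_r$. For $h<r$, Lemma 2.7 gives an arrow $j\to i$ with $j>h\ge i$. Then

$$
v_{h+1}\le v_j<2v_i\le2v_h.
$$

Hence $v_i\le2^{i-1}v_1$ for all $i$. Now (3.3) gives $\sum_jc^\pm_{ji}<2v_i/v_1\le2^i$. Summing over $i$ and over the two signs gives (5.1). ∎

### 5.2 The delays

**Proposition 5.2.** *The datum is equivalent to one with $L<2^{2^{r+3}}$.*

*Proof.* Let $m=r+|E|$. By (5.1), $m\le2^{r+2}-4-r$.

The exponent of each monomial in (1.2) is either zero or a coordinate of $\tau\in\mathbb Q^m$. Expand an entry of $A_+DA_-^\dagger-A_-DA_+^\dagger$ without collecting terms. Each term has the form $cz^{\varphi(\tau)}$, where the linear form $\varphi$ is a difference of two forms, each of which is zero or a coordinate.

Whenever two terms in the same entry satisfy $\varphi(\tau)=\varphi'(\tau)$, impose the equation $\varphi=\varphi'$. Let $W\subset\mathbb Q^m$ be the solution space. It contains $\tau$.

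Every integer vector $\sigma\in W$ is a lift. Indeed, the terms with a given power of $z$ have coefficients summing to zero, and they all receive the same power of $w$. By Theorem 1.4, $W$ consists of trivial vectors. In particular, $\dim W\le r$.

Let $C\subset W$ be the cone defined by the inequalities

$$
\sigma_i\ge0,\qquad0\le\sigma_{ij;p}\le\sigma_i.
$$

This cone is pointed, and $\tau$ satisfies all the inequalities strictly. By Carathéodory's theorem, $\tau$ is a positive combination of at most $r$ extreme rays of $C$.

Each extreme ray spans the kernel of an integer $(m-1)\times m$ matrix of rank $m-1$, whose rows have $\ell^1$-norm at most $4$. By Cramer's rule, the ray has an integer generator with entries at most $4^{m-1}$.

Let $\sigma$ be the sum of these generators, over the rays that occur in $\tau$. Each inequality is strict on at least one of these rays, so $\sigma$ satisfies all of them strictly. Since $\sigma$ is trivial and $\sigma_i>0$, it is obtained from $\tau$ by (2.3) with $\lambda>0$. Thus $\sigma$ is the vector of shifts of an equivalent $Y$-datum. For this datum,

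$$
L=\sum_i\sigma_i\le r^24^{m-1}<4^{2^{r+2}}. \qquad ∎
$$

### 5.3 The period

**Proposition 5.3.** *The order of $\Phi$ equals the order of $J$, and it is less than $3^{L\cdot2^{r(r+1)/2}}$.*

*Proof.* Suppose that $J^h=\mathbf 1$. Then $\Psi=\Phi^h$ has finite order $q$, and its derivative at the fixed point is the identity. If $\Psi\ne\mathrm{id}$, consider the first nonzero term in the Taylor series of $\Psi-\mathrm{id}$. It appears multiplied by $q$ in $\Psi^q-\mathrm{id}=0$, which is impossible. So $\Phi$ and $J$ have the same order.

The point $\eta$ solves the $r$ equations

$$
x_i^2=\prod_jx_j^{c^+_{ji}}+\prod_jx_j^{c^-_{ji}}.
$$

By Lemma 5.1, the $i$-th equation has degree at most $2^i$. The solution $\eta$ is nondegenerate, because $\det M(1,1)>0$ by (3.5) and Corollary 3.3. So $\eta$ is algebraic, and its Galois conjugates are also nondegenerate solutions. Bézout's theorem gives

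$$
\delta:=[\mathbb Q(\eta):\mathbb Q]\le2^{r(r+1)/2}.
$$

The matrix $J$ lies in $\mathrm{GL}_L(\mathbb Q(\eta))\subset\mathrm{GL}_{L\delta}(\mathbb Q)$. Having finite order, it preserves a lattice. By Minkowski's lemma, its order does not change under reduction modulo $3$. Every element of $\mathrm{GL}_{L\delta}(\mathbb F_3)$ has order less than $3^{L\delta}$. ∎

*Proof of Theorem 1.1.* The three bounds are Lemma 5.1 and Propositions 5.2 and 5.3. Only finitely many families $(\ell_i,n_{ij;p})$ satisfy the first two bounds, so there are finitely many classes.

To list the classes, run through those families for which $\Gamma$ is connected. Equation (2.1) is linear in $D$, and by Lemma 2.7 a valid $D$ is unique up to a scalar. So we can decide whether a family is a $Y$-datum. For each $Y$-datum, test the identity of rational maps $\Phi^\Omega=\mathrm{id}$ for all $\Omega$ below the third bound. Finally, remove repetitions, which amounts to solving the linear equations (2.3) for finitely many matchings of indices and arrows. ∎

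### 5.4 Regular mutation loops

*Proof of Corollary 1.2.* Repeat the loop in both directions, performing the $i$-th mutation of each repetition at a time $u\equiv i\pmod r$. Give the label $(i,u)$ to the cluster variable removed at that time.

Suppose that the $\nu$-orbit of $m_i$ has $o_i$ elements. By regularity, each vertex in this orbit is mutated once in every $\ell_i=ro_i$ units of time. By [14, 16], the exchange relations are the relations (2.2) with $u\equiv i\pmod r$, for a $Y$-datum of rank $r$ with $D=\mathbf 1$. The remaining relations (2.2) are translates of these. The datum is periodic because the loop is periodic.

Join two labels if they occur in a common exchange relation. Take two labels $x,y$ that are present at the same time, and follow the matrix entry $b_{xy}$ until one of them is removed. At that moment the entry is $\pm n_{ji;p}$ for some $j,i,p$. Before that moment, it changes only at mutations whose relation contains both labels, and each change is a product of two coefficients up to sign.

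It follows that $b_{xy}\ne0$ only if $x$ and $y$ are joined. Successive labels at one vertex are also joined. Since the quiver is connected, the graph of labels is connected, and the datum is indecomposable. The same description, together with (5.1), bounds all entries $b_{xy}$ in terms of $r$.

It remains to bound the number of vertices. Let $g\mathbb Z$, with $g>0$, be the group generated by the $\ell_i$ and by the sums $\sum\pm p$ along closed walks in $\Gamma$. Here the sign records the direction in which an arrow $(i,j,p)$ is traversed. The labels $(i,u)$ and $(i,u+r)$ are connected by a path, so $g$ divides $r$. The number of vertices is therefore

$$
\sum_io_i=L/r\le L/g.
$$

The change (2.3) multiplies both $L$ and $g$ by $\lambda$. So $L/g<2^{2^{r+3}}$ by Proposition 5.2. ∎

**Remark 5.4.** Regularity cannot be dropped. On a quiver with two vertices and any number of arrows, mutating twice at each vertex in turn gives a periodic loop of length four.

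### 5.5 Real shifts

In Definition 2.1, allow the $\ell_i$ and the finitely many $p$ with $n_{ij;p}\neq0$ to be real. Call such a datum *periodic* if all positive solutions of (2.2) with $u\in\mathbb R$ have a common period $\Omega>0$. A *real change of time* is (2.3) with real $\lambda>0$ and real $s_i$.

*Proof of Corollary 1.3.* Choose a $\mathbb Q$-linear map $\phi\colon\mathbb R\to\mathbb Q$ that preserves the order among the finitely many numbers $0$, $\ell_i$, $p$, $\Omega$, and sends them to integers. Such a map is obtained by approximating a $\mathbb Q$-basis of their span by rational numbers and clearing denominators.

Applying $\phi$ to the exponents in (2.1) shows that $\phi(\tau)$ defines an indecomposable $Y$-datum with integer shifts. If $T'$ is a positive solution for this datum with $u\in\mathbb Q$, then $T'_i(\phi(u))$ solves the real system. Since $\phi$ is surjective, $T'$ has period $\phi(\Omega)$. So the new datum is periodic.

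Let $\psi\colon\mathbb R\to\mathbb Q$ be any $\mathbb Q$-linear map. Applying the pair $(\phi,\psi)$ to the exponents in (2.1) shows that a nonzero integer multiple of $\psi(\tau)$ is a lift of the new datum. By Theorem 1.4, $\psi(\tau)$ is trivial.

Expand the coordinates of $\tau$ in a $\mathbb Q$-basis of their span. This writes $\tau$ as a real linear combination of vectors $\psi(\tau)$, all of them trivial. Hence $\tau$ is obtained from $\phi(\tau)$ by (2.3) with real $\lambda$ and $s_i$. Finally, $\lambda=\ell_i/\phi(\ell_i)>0$. ∎
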